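# The distributivity numbers of products of $\mathcal P(\omega)/\mathrm{fin}$ with large continuum

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $\mathfrak h(\mu)$ be the distributivity number of $(\mathcal P(\omega)/\mathrm{fin})^\mu$. Shelah and Spinas obtained $\mathfrak h(n+1)=\aleph_1<\mathfrak h(n)=\aleph_2$. For arbitrary uncountable regular cardinals $\kappa<\lambda$ and every $m$ with $2\le m\le\omega$, we construct a model in which $\mathfrak h(m)=\kappa$ and $\mathfrak h(n)=\mathfrak c=\lambda$ for all $1\le n<m$. In particular, $\mathfrak h(\omega)$ can be smaller than all the $\mathfrak h(n)$. We also show that Laver forcing need not collapse the continuum to $\mathfrak h(\omega)$, which answers a question of Shelah and Spinas.

## Introduction

Given a cardinal $\mu\ge1$, we identify the full product $(\mathcal P(\omega)/\mathrm{fin})^\mu$ with $([\omega]^\omega)^\mu$, ordered by coordinatewise almost inclusion. By homogeneity, its distributivity number $\mathfrak h(\mu)$ is the least number of dense open sets with empty intersection. These cardinals are regular and do not increase with $\mu$, and $\aleph_1\le\mathfrak p\le\mathfrak h(\mu)\le\mathfrak h(1)=\mathfrak h\le\mathfrak c$.

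Answering a question from [BaPeSi], Shelah and Spinas proved the consistency of $\mathfrak h(2)<\mathfrak h$ in [ShSp1], and of $\mathfrak h(n+1)<\mathfrak h(n)$ for each finite $n\ge 1$ in [ShSp2]. They iterate with countable support, so the two values are $\aleph_1$ and $\aleph_2$. Related distributivity numbers have since been separated in [Br2] and [BrGa]; see also the survey [Br1]. With large continuum, $\mathfrak h$ has been separated from $\mathfrak p$ in [GoKeMeSh] and from $\mathfrak b$ and $\mathfrak s$ in [DoSh2]. We know of no earlier model that separates two of the $\mathfrak h(n)$ with $\mathfrak c>\aleph_2$, or that puts $\mathfrak h(\omega)$ below all of them.

We use a finite support iteration of Laver forcings with ultrafilters, which is itself added generically. Its key properties are the following.

1. Every proper initial segment is a matrix iteration with $\kappa$ rows. The rows let us choose ultrafilters that preserve a witness for $\mathfrak h(m)\le\kappa$.
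2. The rows of different initial segments agree only from some row on. This is necessary, since rows for the whole iteration would give $\mathfrak h\le\kappa$ (see [DoSh2, Corollary 2.2]).
3. After any extension, the low rows can be reset to what they were before. This lets us build descending sequences of any length below $\lambda$ in $(\mathcal P(\omega)/\mathrm{fin})^n$, for $n<m$.

Matrix iterations with ultrafilters come from [BlSh] and were developed in [BrFi]. Rows that cohere only on a tail occur in [DoSh2]. The rank arguments go back to [BaDo], and Brendle applied finite support iterations of Laver forcing with filters to distributivity numbers in [Br2]. Our preparatory forcing is modelled on the forcings that add indexed square sequences, as in [CuFoMa]. The reason why $n$ ultrafilters can be handled and $n+1$ cannot is a form of the Rudin–Keisler argument of Shelah and Spinas.

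**Theorem.** *Assume GCH. Let $\kappa<\lambda$ be uncountable regular cardinals and let $2\le m\le\omega$. There is a generic extension, with the same cardinals and cofinalities up to and including $\lambda$, in which*
$$\mathfrak h(n)=\mathfrak c=\lambda\quad(1\le n<m),\qquad \mathfrak h(\mu)=\mathfrak p=\kappa\quad(\mu\ge m).$$
*If $m=\omega$, we can arrange in addition either one of the following:*

*(a) Laver forcing and Miller forcing both collapse $\mathfrak c$ to $\kappa$;*

*(b) Laver forcing does not collapse $\mathfrak c$.*

Cardinals above $\lambda$ are preserved too, except possibly when $\lambda$ is the successor of a cardinal of countable cofinality.

The theorem determines the possible values of any two of the numbers $\mathfrak h(1),\mathfrak h(2),\dots,\mathfrak h(\omega)$. Regularity, uncountability and monotonicity are the only restrictions, the case of equal values being given by Martin's axiom. We have not been able to make three of these numbers distinct in one model. The natural approach uses rows indexed by a product of cardinals, whereas our proof of Lemma 1.11 needs the rows to be linearly ordered.

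In [ShSp2] it is shown that Laver and Miller forcing collapse $\mathfrak c$ to $\mathfrak h(n)$ for every finite $n$, and it is left open whether they collapse it to $\mathfrak h(\omega)$. By (a), they can collapse it below all the $\mathfrak h(n)$ at once. By (a) and (b), for Laver forcing the question is independent of ZFC, even assuming $\mathfrak h(\omega)<\mathfrak c$. We do not know whether (b) is possible for Miller forcing.

We assume only standard facts about finite support iterations and Laver forcing. All ultrafilters are nonprincipal ultrafilters on $\omega$.

## 1. The forcing

Fix a function $\pi:\omega\to\omega$ that takes every value infinitely often. Call $f\in{}^\omega\omega$ *$U$-nonconstant* if it is not constant on any member of the ultrafilter $U$.

**Definition 1.1.** Let $\bar U=\langle U_j:j<\omega\rangle$ be a sequence of ultrafilters, with repetitions allowed. The forcing $\mathbb L(\bar U)$ consists of the trees $T$ of strictly increasing finite sequences that have a stem and satisfy $\mathrm{succ}_T(t)\in U_{\pi(|t|)}$ for all $t\in T$ extending the stem. It is ordered by inclusion. If $r\in{}^\omega\omega$ is the generic real, we put $r^j=\{r(k):\pi(k)=j\}$.

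Conditions with the same stem are compatible, so $\mathbb L(\bar U)$ is $\sigma$-centered. We also use other countable index sets for $\bar U$, repeating ultrafilters if the index set is finite.

**Lemma 1.2.** *Let $r$ be $\mathbb L(\bar U)$-generic over $N$, and let $j\ne j'$.*

*(a) The set $r^j$ is almost contained in every member of $U_j$. Hence no set in $N$ splits $r^j$, and every $U_j$-nonconstant $f\in N$ is finite-to-one on $r^j$.*

*(b) If $\langle s_i:i<\omega\rangle\in N$ is a sequence of pairwise disjoint finite sets, then infinitely many $s_i$ are disjoint from $\mathrm{ran}(r)$. The set $\bigcup_k[r(2k),r(2k+1))$ splits every infinite subset of $\omega$ in $N$.*

*(c) If $x,f,g\in N$ and $f,g$ are finite-to-one on $x$, then $x\cap f^{-1}[r^j]\cap g^{-1}[r^{j'}]$ is finite.*

*(d) If $f\in N$ is $U_j$-nonconstant and $g\in N$ is $U_{j'}$-nonconstant, then $f[r^j]\cap g[r^{j'}]$ is finite.*

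Proof: Density gives (a). It also shows that for every $h\in{}^\omega\omega\cap N$ we have $r(k+1)>h(r(k))$ for almost all $k$.

For (b), choose $h$ such that each open interval $(n,h(n))$ includes some $s_i$ with $i>n$. Then almost every interval $(r(k),r(k+1))$ includes some $s_i$ with $i>r(k)$. The second assertion follows by taking the $s_i$ to be singletons.

For (c), let $h(n)$ bound $f(v)$ and $g(v)$ for the finitely many $v\in x$ with $\min(f(v),g(v))\le n$. If $v$ is in the set in question, then $f(v)$ and $g(v)$ are distinct members of $\mathrm{ran}(r)$. If the smaller is $r(k)$, then $r(k+1)\le h(r(k))$. This leaves finitely many $k$, and hence finitely many $v$.

For (d), thin out a given tree so that, for every node $t$ from the stem on, all successors $y$ satisfy $f(y)\notin g[\mathrm{ran}(t)]$ if $\pi(|t|)=j$, and $g(y)\notin f[\mathrm{ran}(t)]$ if $\pi(|t|)=j'$. The resulting tree forces (d). ∎

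**Definition 1.3.** A model $M$ *avoids* a set $a\subseteq\omega$ if for every $k<\omega$ and every sequence $\langle s_i:i<\omega\rangle\in M$ of pairwise disjoint subsets of $\omega$ of size at most $k$, some $s_i$ is disjoint from $a$.

In this case infinitely many $s_i$ are disjoint from $a$, and no infinite set in $M$ is almost contained in $a$.

**Lemma 1.4.** *Let $M\subseteq N$ be transitive models of ZFC. Suppose that $\bar U\in N$ and $\bar U^M=\langle U_j\cap M:j<\omega\rangle\in M$. Let $\mathbb L^M$ be $\mathbb L(\bar U^M)$ as computed in $M$, and let $\mathbb L^N$ be $\mathbb L(\bar U)$ as computed in $N$.*

*(a) Every dense open $D\subseteq\mathbb L^M$ in $M$ is predense in $\mathbb L^N$.*

*(b) Suppose that $a\in N$, that $M$ avoids $a$, and that $f^{-1}[a]\notin U_j$ for all $j$ and all $U_j$-nonconstant $f\in M$. If $r$ is $\mathbb L^N$-generic over $N$, then $M[r]$ avoids $a$.*

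Proof: (a) Work in $M$. Let $\mathrm{rk}(t)=0$ if $t$ is the stem of a member of $D$. Otherwise let $\mathrm{rk}(t)$ be the least $\rho$ such that $\{y:\mathrm{rk}(t^\frown y)<\rho\}\in U_{\pi(|t|)}$. Every $t$ has a rank. If not, there would be a condition with stem $t$ in which no node from $t$ on has a rank, and this condition would have no extension in $D$.

Starting at the stem of any $S\in\mathbb L^N$, we can lower the rank inside $S$ until we reach a node of rank $0$. So $S$ is compatible with a member of $D$.

(b) Let $\dot x\in M$ be an $\mathbb L^M$-name for an integer. Say that $t$ *fixes* $\dot x$ with value $v$ if some member of $\mathbb L^M$ with stem $t$ forces $\dot x=v$. We claim that if $t$ does not fix $\dot x$, then some member of $\mathbb L^N$ with stem $t$ forces $\dot x\notin a$.

We use induction on the rank of $t$ for the set of conditions deciding $\dot x$. Put $U=U_{\pi(|t|)}$. It suffices to find, for $U$-almost all $y$, a condition with stem $t^\frown y$ forcing $\dot x\notin a$, since the union of these conditions is as required. If $t^\frown y$ does not fix $\dot x$ for $U$-almost all $y$, the induction hypothesis applies. Otherwise there is $f\in M$ such that $t^\frown y$ fixes $\dot x$ with value $f(y)$ for $U$-almost all $y$. This $f$ is $U$-nonconstant, because $t$ does not fix $\dot x$. So $f(y)\notin a$ for $U$-almost all $y$, and the claim follows.

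Now let $\langle\dot x_{i,e}:i<\omega,\ e<k\rangle\in M$ be names such that the sets $\dot s_i=\{\dot x_{i,e}:e<k\}$ are forced to be pairwise disjoint. Let $S\in\mathbb L^N$ have stem $t$. Let $s_i$ be the set of values of those $\dot x_{i,e}$ that $t$ fixes. The sequence of the $s_i$ is in $M$, and they are pairwise disjoint and of size at most $k$. Choose $i$ with $s_i\cap a=\emptyset$. For each $e<k$ some condition with stem $t$ forces $\dot x_{i,e}\notin a$. Intersecting these with $S$ gives a condition forcing $\dot s_i\cap a=\emptyset$. ∎

**Definition 1.5.** An *iteration* is a finite support iteration $\langle P_\beta,\mathbb L(\bar U_\beta):\beta<\alpha\rangle$ with limit $P_\alpha$. Its conditions are finite partial functions whose values are nice names for trees. We write $r_\beta$ for the generic real at $\beta$, and $V_\beta$ for the extension of $V$ by $P_\beta$. Dots on names will often be omitted.

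By recursion we define the *closed* sets $A\subseteq\alpha$, together with complete suborders $P_A$ of $P_\alpha$ and the corresponding extensions $V_A$. The set $A$ is closed if for each $\beta\in A$, the set $A\cap\beta$ is closed and some $P_{A\cap\beta}$-name is forced by $P_\beta$ to equal $\langle U_{\beta,j}\cap V_{A\cap\beta}:j<\omega\rangle$. In this case $P_A$ consists of those $u\in P_\alpha$ with $\mathrm{dom}(u)\subseteq A$ for which each $u(\beta)$ is a $P_{A\cap\beta}$-name.

Thus $P_A$ is the finite support iteration along $A$ of the restricted Laver forcings. Completeness of $P_{A\cap\beta}$ in $P_\beta$ follows by the usual induction on $\beta$ for matrix iterations (see [BrFi]). At successor steps one uses Lemma 1.4(a) and the following fact [DoSh1, Lemma 4.3]: if $P$ is complete in $Q$, and $Q$ forces that $\dot{\mathbb A}\in V^P$ is a suborder of $\dot{\mathbb B}$ whose maximal antichains from $V^P$ remain maximal, then $P*\dot{\mathbb A}$ is complete in $Q*\dot{\mathbb B}$. At limit steps a condition lies in an earlier $P_\beta$, and its reduction there works.

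If $A\subseteq B$ are closed, then $P_A\subseteq P_B$. Suppose that $\langle A_\xi:\xi<\kappa\rangle$ is an increasing sequence of closed sets with union $\alpha$. Since supports are finite and nice names are countable, induction gives $P_\alpha=\bigcup_\xi P_{A_\xi}$. So every nice $P_\alpha$-name for a real is a $P_{A_\xi}$-name for some $\xi$.

**Lemma 1.6.** *If $M\subseteq V_\beta$ avoids $a\in V_\beta$ and $\beta\le w_1<\dots<w_k$, then $M$ avoids $a\cup\mathrm{ran}(r_{w_1})\cup\dots\cup\mathrm{ran}(r_{w_k})$.*

Proof: Given $\langle s_i:i<\omega\rangle\in M$ as in Definition 1.3, pass to the infinite subsequence of the sets disjoint from $a$. It lies in $V_\beta$. Now apply Lemma 1.2(b) at $w_1,\dots,w_k$ in turn. ∎

From now on we assume GCH and fix $\kappa,\lambda,m$ as in the Theorem. Let $\mathcal S$ be either the family of finite proper subsets of $m$ or the family of all proper subsets of $m$, reinterpreted in each extension. The choice matters only in §3.

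**Definition 1.7.** A condition $p$ of the forcing $R$ consists of:

- an iteration of some length $\alpha<\lambda$;
- a partial function $\chi$ from $\alpha$ to $\kappa$, whose arguments $w$ are called *marked*, with *colour* $\chi(w)$;
- a weakly increasing sequence $\langle A_\xi:\xi<\kappa\rangle$ of closed sets with union $\alpha$, called the *rows*;
- for each marked $w$, a nice name $\Phi_w$ for a member of $\mathcal S$.

Write $M_\xi=V_{A_\xi}$. Let $I_\xi$ be the family of finite unions of sets $r_w^j$, where $w$ is marked, $w\notin A_\xi$ and $j\in m\setminus\Phi_w$. We require for every $\xi<\kappa$:

(R1) if $w\in A_\xi$ is marked, then $\chi(w)\le\xi$ and $\Phi_w$ is a $P_{A_\xi}$-name;

(R2) $P_\alpha$ forces that $M_\xi$ avoids every member of $I_\xi$.

We attach a superscript $p$ when necessary, and write $N^p$ for $V_{\alpha^p}$.

Let $q\le p$ if the iteration and the colouring of $q$ restrict to those of $p$ on $\alpha^p$, and there is $\xi_1<\kappa$ such that:

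- $A^q_\xi\cap\alpha^p=A^p_\xi$ for all $\xi\ge\xi_1$;
- $\Phi^q_w=\Phi^p_w$ for all marked $w\in\alpha^p\setminus A^p_{\xi_1}$.

Any larger $\xi_1$ then works too, so $\le$ is a preorder. We write $q\le^0p$ if these two equations hold for all $\xi<\kappa$ and all marked $w<\alpha^p$.

**Lemma 1.8.** *Let $\langle p_i:i<\delta\rangle$ be $\le^0$-decreasing, where $\delta<\lambda$ is a limit ordinal. Taking unions of the iterations, of the colourings, of the assignments $w\mapsto\Phi_w$ and of each row gives a condition $p$ with $p\le^0p_i$ for all $i$.*

Proof: Only (R2) needs proof. Let $\alpha=\alpha^p$ and $A=A^p_\xi$. Let $\langle\dot s_n:n<\omega\rangle$ be a $P_A$-name for pairwise disjoint sets of size at most $k$. Let $u\in P_\alpha$ force that a particular finite union $\dot a$ of sets $r^j_w$ belongs to $I_\xi$.

Choose $i$ such that $\beta=\alpha^{p_i}$ is above $\mathrm{dom}(u)$ and above these $w$. Let $G$ be $P_\beta$-generic with $u\in G$. In $V_{A\cap\beta}$, choose a decreasing sequence of conditions $u_n\in P_A$ with $u_n{\restriction}\beta\in G$ such that $u_n$ decides $\dot s_n$, say as $s_n$. The $s_n$ are pairwise disjoint, so by (R2) for $p_i$ some $s_n$ is disjoint from $a$.

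Take $v\in G$ below $u$ and $u_n{\restriction}\beta$ forcing $\check s_n\cap\dot a=\emptyset$. Then $v\cup u_n{\restriction}[\beta,\alpha)$ extends $u$ and forces $\dot s_n\cap\dot a=\emptyset$. ∎

The next lemma resets the low rows.

**Lemma 1.9.** *Let $q\le p$, as witnessed by $\xi_1$. Define $p'$ to have the iteration and colouring of $q$, the rows $A^p_\xi$ for $\xi<\xi_1$, and the rows $A^q_\xi$ for $\xi\ge\xi_1$. For marked $w$, let $\Phi^{p'}_w$ be*

- *$\Phi^p_w$, if $w<\alpha^p$;*
- *$\Phi^q_w$, if $w\ge\alpha^p$ and $w\notin A^q_{\xi_1}$;*
- *an arbitrary nice $P_{A^q_{\xi_1}}$-name for a member of $\mathcal S$, if $w\in A^q_{\xi_1}\setminus\alpha^p$.*

*Then $p'\in R$, $p'\le q$ and $p'\le^0p$. Moreover, $I^{p'}_\xi=I^q_\xi$ for all $\xi\ge\xi_1$.*

Proof: The rows are closed and increasing, and (R1) is inherited from $p$ and $q$. We have $\Phi^{p'}_w=\Phi^q_w$ for all marked $w\notin A^q_{\xi_1}$. This gives the last assertion, and with it (R2) for $\xi\ge\xi_1$.

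If $\xi<\xi_1$, each member of $I^{p'}_\xi$ is covered by a member of $I^p_\xi$ and finitely many sets $\mathrm{ran}(r_w)$ with $w\ge\alpha^p$. So (R2) follows from Lemma 1.6. The two inequalities are immediate. ∎

**Definition 1.10.** Let $p\in R$. A $P_{\alpha^p}$-name $U$ for an ultrafilter is *good for $p$ at $\xi$* if:

(G1) some $P_{A_\xi}$-name is forced to equal $U\cap M_\xi$;

(G2) it is forced that $f^{-1}[a]\notin U$ for all $a\in I_\xi$ and all $U$-nonconstant $f\in M_\xi$.

It is *good from $\xi_0$* if it is good at every $\xi\ge\xi_0$, and *good* if it is good from $0$.

Since $U$ is an ultrafilter, it suffices to check (G2) for the sets $a=r^j_w$ that generate $I_\xi$.

**Lemma 1.11.** *Let $p\in R$, and let $F$ be a $P_{A_{\xi_0}}$-name for a proper filter containing the cofinite sets. There is a name $U$ for an ultrafilter extending $F$ that is good for $p$ from $\xi_0$.*

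Proof: By recursion on $\zeta\in[\xi_0,\kappa)$ we choose $P_{A_\zeta}$-names for an increasing sequence of ultrafilters $U_\zeta$ of $M_\zeta$, starting with any $U_{\xi_0}\supseteq F$. We require that $U_\zeta$ contain none of the sets
$$f^{-1}[r^j_w],\tag{$*$}$$
where, for some $\xi\in[\xi_0,\zeta)$, the function $f\in M_\xi$ is $U_\xi$-nonconstant, $w\in A_\zeta\setminus A_\xi$ is marked, and $j\in m\setminus\Phi_w$.

By (R1), the family of these sets belongs to $M_\zeta$, as does $\langle U_\xi:\xi_0\le\xi<\zeta\rangle$. So it is enough to show that no $X\in\bigcup_{\xi<\zeta}U_\xi$ is covered by finitely many of them, say by $f_e^{-1}[r^{j_e}_{w_e}]$ for $e<k$.

If $w_e\in A_{\xi'}$ for some $\xi'<\zeta$, then the complement of the $e$th set is already in $U_{\xi'}$, and we remove that set from $X$. We may therefore assume that there is a single $\xi<\zeta$ such that $X\in U_\xi$, every $f_e$ lies in $M_\xi$ and is $U_\xi$-nonconstant, and no $w_e$ lies in $A_\xi$.

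In $M_\xi$, choose $x_i\in X$ for $i<\omega$ such that the sets $s_i=\{f_e(x_i):e<k\}$ are pairwise disjoint. By (R2), some $s_i$ is disjoint from $\bigcup_{e<k}r^{j_e}_{w_e}$. Then $x_i$ is not covered.

Finally let $U=\bigcup_\zeta U_\zeta$. This is an ultrafilter of $N^p$, because every real of $N^p$ lies in some $M_\zeta$. It satisfies (G1) by construction. It satisfies (G2) because every marked $w$ lies in some row. ∎

**Lemma 1.12.** *Let $p\in R$ have length $\alpha$, and let each $U_j$, $j<\omega$, be good for $p$ from $\xi_0$. Append $\mathbb L(\bar U)$ to the iteration, and add $\alpha$ to the rows $A_\xi$ with $\xi\ge\xi_0$. Either leave $\alpha$ unmarked, or give it a colour $\gamma\le\xi_0$ and put $\Phi_\alpha=\emptyset$. The result is a condition $p^+\le^0p$.*

Proof: For $\xi\ge\xi_0$, the new row is closed by (G1), and $I_\xi$ is unchanged. So (R2) follows from (G2) and Lemma 1.4(b). For $\xi<\xi_0$, the row is unchanged and Lemma 1.6 applies. ∎

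**Corollary 1.13.** *The forcing $R$ adds no sequences of length less than $\lambda$, and for each $\alpha<\lambda$ the conditions of length at least $\alpha$ are dense.*

Proof: By Lemma 1.9, every dense open set contains a $\le^0$-extension of any given condition. By Lemma 1.8, we can meet fewer than $\lambda$ such sets in succession. The second assertion follows from Lemmas 1.11, 1.12 and 1.8. ∎

**Notation.** Let $H$ be $R$-generic over $V$. The union of the iterations in $H$ is a ccc finite support iteration $P$ of length $\lambda$, with a colouring $\chi$. Let $G$ be $P$-generic over $V[H]$, and put $W=V[H][G]$. We continue to write $V_\alpha=V[G\cap P_\alpha]$.

Every sequence of fewer than $\lambda$ nice $P$-names for reals belongs to $V$ and consists of $P_\alpha$-names for some $\alpha<\lambda$. Cardinals and cofinalities up to and including $\lambda$ are preserved.

By GCH and induction, $|P_\alpha|\le(|\alpha|+2)^{\aleph_0}\le\lambda$ for $\alpha<\lambda$. Hence $\mathfrak c\le\lambda$ in $W$. If $\lambda$ is not the successor of a cardinal of countable cofinality, then each $P_\alpha$ has size less than $\lambda$. In that case, coding ultrafilters by nice names, $|R|=\lambda$ and all cardinals are preserved.

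## 2. The products have the prescribed distributivity numbers

**Lemma 2.1.** *The following hold in $W$.*

*(a) $\mathfrak p\ge\kappa$.*

*(b) For all $x\in([\omega]^\omega)^m$ and $\gamma<\kappa$, there is a marked $w$ of colour $\gamma$ such that $r^j_w\subseteq^*x_j$ for all $j<m$.*

*(c) For every countable $Y\subseteq[\omega]^\omega$ and every $\alpha<\lambda$, there is $\xi<\kappa$ such that for every marked $w<\alpha$ of colour greater than $\xi$,*
$$\{j<m:\ y\subseteq^*r^j_w\text{ for some }y\in Y\}\in\mathcal S.$$

Proof: Parts (a) and (b) are density arguments in $R$. Given fewer than $\kappa$ nice names for reals, extend a given condition so that they are names in its iteration. They are then $P_{A_{\xi_0}}$-names for all sufficiently large $\xi_0<\kappa$.

For (a), apply Lemma 1.11 to the filter generated by the given family and the cofinite sets, and then apply Lemma 1.12. For (b), take $\xi_0\ge\gamma$ and use Lemma 1.11 to get $U_j\ni x_j$ for each $j<m$. Then apply Lemma 1.12 with colour $\gamma$.

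For (c), take $p\in H$ with $\alpha^p\ge\alpha$ and $Y\subseteq N^p$, and then $\xi$ with $Y\subseteq M^p_\xi$. A marked $w<\alpha$ of colour greater than $\xi$ is outside $A^p_\xi$ by (R1). By (R2), the displayed set is contained in $\Phi^p_w$. ∎

**Corollary 2.2.** *In $W$ we have $\mathfrak h(\mu)=\mathfrak p=\kappa$ for all $\mu\ge m$.*

Proof: For $\gamma<\kappa$, let $D_\gamma$ be the set of $y\in([\omega]^\omega)^m$ for which there is a marked $w$ of colour $\gamma$ with $y_j\subseteq^*r^j_w$ for all $j<m$. It is open, and it is dense by Lemma 2.1(b).

Suppose that $y$ lies in every $D_\gamma$. Choose witnesses $w_\gamma$ and a bound $\alpha<\lambda$ for them. Lemma 2.1(c) gives $m\in\mathcal S$, which is false. Hence $\kappa\le\mathfrak p\le\mathfrak h(\mu)\le\mathfrak h(m)\le\kappa$. ∎

For the lower bounds we build an increasing sequence of good ultrafilters along a descending sequence in $R$. We formulate the construction so that it can be used again in §3.

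**Definition 2.3.** Let $L$ be a nonempty countable set, let $p\in R$, and let $\langle U_l:l\in L\rangle$ be good for $p$, meaning that each $U_l$ is. Let $\mathcal F_l$ be the set of $U_l$-nonconstant functions in $N^p$. An ultrafilter $U'_l\supseteq U_l$ of a later model *uses* $(w,j)$ if $f^{-1}[r^j_w]\in U'_l$ for some $f\in\mathcal F_l$.

A *continuation* of $(p,\langle U_l\rangle)$ consists of a condition $q\le p$ and nice $P_{\alpha^q}$-names $d_l$, $l\in L$, such that the following are forced:

(C1) $d_l$ is an infinite pseudo-intersection of $U_l$;

(C2) whenever $\langle U'_l:l\in L\rangle\in N^q$ is a sequence of ultrafilters with $d_l\in U'_l$, and $w\in[\alpha^p,\alpha^q)$ is marked, we have
$$\{j<m:\text{ some }U'_l\text{ uses }(w,j)\}\in\mathcal S.$$

**Lemma 2.4.** *Given such a continuation, there are a condition $p'$ with $p'\le q$ and $p'\le^0p$, a sequence $\langle U'_l:l\in L\rangle$ that is good for $p'$, and $\xi_1<\kappa$ such that:*

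*(a) $d_l\in U'_l$ is forced, and hence so is $U_l\subseteq U'_l$;*

*(b) every $d_l$ is a $P_{A^{p'}_{\xi_1}}$-name;*

*(c) $A^{p'}_\xi=A^p_\xi$ for all $\xi<\xi_1$.*

Proof: Choose $\xi_1$ witnessing $q\le p$ and so large that every $d_l$ is a $P_{A^q_{\xi_1}}$-name. By Lemma 1.11, choose $U'_l\ni d_l$ good for $q$ from $\xi_1$.

Define $p'$ as in Lemma 1.9. For marked $w\in A^q_{\xi_1}\setminus\alpha^p$, let $\Phi^{p'}_w$ name the set
$$\{j<m:\ f^{-1}[r^j_w]\in U'_l\text{ for some }l\in L\text{ and some }U'_l\text{-nonconstant }f\in M^p_{\xi_1}\}.$$
By (G1) at $\xi_1$, this set has a nice $P_{A^q_{\xi_1}}$-name. By (C2), it belongs to $\mathcal S$.

It remains to check that $U'_l$ is good for $p'$. At $\xi\ge\xi_1$, both $M_\xi$ and $I_\xi$ are the same as for $q$. So let $\xi<\xi_1$. Then (G1) holds because $U'_l\cap M^p_\xi=U_l\cap M^p_\xi$.

For (G2), let $f\in M^p_\xi$ be $U'_l$-nonconstant, let $w\notin A^p_\xi$ be marked, and let $j\in m\setminus\Phi^{p'}_w$. There are three cases.

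- If $w<\alpha^p$, the complement of $f^{-1}[r^j_w]$ is in $U_l$, since $U_l$ is good for $p$ at $\xi$.
- If $w\ge\alpha^p$ and $w\notin A^q_{\xi_1}$, then $f^{-1}[r^j_w]\notin U'_l$, since $U'_l$ is good for $q$ at $\xi_1$.
- If $w\in A^q_{\xi_1}\setminus\alpha^p$, then $f^{-1}[r^j_w]\notin U'_l$ by the definition of $\Phi^{p'}_w$. ∎

**Lemma 2.5.** *Let $p_0\in R$ and $\theta<\lambda$, and let $L$ be as above. Suppose that for each $i<\theta$ we have a rule which assigns a continuation to every $p\le p_0$ and every $L$-indexed sequence that is good for $p$.*

*Then there are $p^*\le p_0$, names $y_l$ for infinite sets, and continuations $(q_i,\langle d_{i,l}:l\in L\rangle)$ given by the respective rules, such that $p^*\le q_i$ and $P_{\alpha^{p^*}}$ forces $y_l\subseteq^*d_{i,l}$ for all $i<\theta$ and $l\in L$.*

Proof: We construct a $\le^0$-decreasing sequence $\langle p_i:i\le\theta\rangle$ and names $U_{i,l}$ that are good for $p_i$ and increase with $i$. The $U_{0,l}$ come from Lemma 1.11.

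At a successor step, apply the $i$th rule to get $(q_i,\langle d_{i,l}\rangle)$. Then apply Lemma 2.4 to get $p_{i+1}$, the $U_{i+1,l}$, and an ordinal which we call $\xi_i$. Note that $d_{i,l}$ is a pseudo-intersection of $U_{i,l}$ and belongs to $U_{i+1,l}$. So the $d_{i,l}$ are $\subseteq^*$-decreasing in $i$.

At a limit $\delta\le\theta$, let $p_\delta$ be the union from Lemma 1.8. Let $\xi^*$ be the least $\xi<\kappa$ such that $\{i<\delta:\xi_i\le\xi\}$ is cofinal in $\delta$, and let $\xi^*=\kappa$ if there is none. By Lemma 2.4(c), for each $\xi<\xi^*$ the row $A^{p_i}_\xi$ is constant on a final segment of the $i\le\delta$ that begins below $\delta$.

Suppose first that $\xi^*<\kappa$. The sets $d_{i,l}$ with $i<\delta$ and $\xi_i\le\xi^*$, together with the cofinite sets, generate a proper filter in $M^{p_\delta}_{\xi^*}$. By Lemma 1.11, extend it to $U_{\delta,l}$, good for $p_\delta$ from $\xi^*$. These $i$ are cofinal in $\delta$, so $U_{\delta,l}$ extends every earlier $U_{i,l}$.

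If $\xi^*=\kappa$, every real of $N^{p_\delta}$ lies in some $N^{p_i}$ with $i<\delta$. In this case $U_{\delta,l}=\bigcup_{i<\delta}U_{i,l}$ is an ultrafilter.

In both cases we still have to check goodness at $\xi<\xi^*$. For all large $i<\delta$ we have $M^{p_\delta}_\xi=M^{p_i}_\xi$, and $U_{\delta,l}$ and $U_{i,l}$ agree on this model. This gives (G1). Each member of $I^{p_\delta}_\xi$ belongs to $I^{p_i}_\xi$ for all large $i<\delta$. So (G2) follows from (G2) for $U_{i,l}$.

Finally, obtain $p^*$ by applying Lemma 1.12 to $p_\theta$ and $\langle U_{\theta,l}:l\in L\rangle$. Let $y_l$ be the part of the new generic real with index $l$. ∎

**Lemma 2.6.** *In $W$ we have $\mathfrak h(n)=\mathfrak c=\lambda$ for $1\le n<m$.*

Proof: Let $\theta<\lambda$. Suppose that $p_0$ forces that $\dot D_i$, $i<\theta$, are $P$-names for dense open subsets of $([\omega]^\omega)^n$. We define rules for Lemma 2.5, with $L=n$.

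Let $p\le p_0$ have length $\alpha$, and let $\langle U_l:l<n\rangle$ be good for $p$. Use Lemma 1.12 to append an unmarked coordinate with these ultrafilters, obtaining $p^+$. If $p^+\in H$, then in $V[H]$ there is a nice $P$-name for a tuple $\langle d_l:l<n\rangle\in\dot D_i$ with $d_l\subseteq r^l_\alpha$ for all $l$. This name lies in $V$. Choose $q\le p^+$ that forces a particular name to be as described, and is long enough for it to be a $P_{\alpha^q}$-name.

Clause (C1) is clear. For (C2), let $w\in[\alpha,\alpha^q)$ be marked, so that $w>\alpha$. The set $r^l_\alpha$ lies in $V_w$, and all members of $\mathcal F_l$ are finite-to-one on it. By Lemma 1.2(c), applied over $V_w$, an ultrafilter $U'_l$ containing $r^l_\alpha$ uses $(w,j)$ for at most one $j$. The set in (C2) therefore has at most $n$ elements, and belongs to $\mathcal S$.

Lemma 2.5 gives $p^*\le p_0$ and a tuple $y$ which is forced to lie in every $\dot D_i$, since these sets are open. Hence $\lambda\le\mathfrak h(n)\le\mathfrak c\le\lambda$. ∎

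Corollary 2.2 and Lemma 2.6 prove the first assertion of the Theorem.

## 3. Laver forcing may or may not collapse the continuum to $\mathfrak h(\omega)$

In this section $m=\omega$ and $\Omega={}^{<\omega}\omega$. A node of a subtree of $\Omega$ is *splitting* if it has infinitely many immediate successors. Laver forcing $\mathbb L$ consists of the trees that have a stem from which on every node is splitting. Miller forcing $\mathbb M$ consists of the nonempty trees in which every node has a splitting extension. Both are ordered by inclusion.

The bookkeeping in the first proof follows [GoReShSp] and [ShSp2, §2].

**Theorem 3.1.** *Let $\mathcal S$ be the family of finite subsets of $\omega$. Then over $W$, both $\mathbb L$ and $\mathbb M$ add a map from $\kappa$ onto $\lambda$.*

Proof: Work in $W$ with either forcing, and fix an injection $e:\Omega\to\omega$. Given a condition $T$ and infinite sets $x_\eta\subseteq\mathrm{succ}_T(\eta)$ for its splitting nodes, we can *thin* $T$ by keeping only the successors in $x_\eta$ at each such node. The result is again a condition.

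List all pairs consisting of a condition and an ordinal below $\lambda$ as $\langle(T_\iota,\beta_\iota):\iota<\lambda\rangle$. We choose conditions $S_\iota\le T_\iota$ and marked $w_\iota$ such that:

(1) $\mathrm{succ}_{S_\iota}(\eta)\subseteq r^{e(\eta)}_{w_\iota}$ for every splitting node $\eta$ of $S_\iota$;

(2) if $\sigma<\iota$ and $\chi(w_\sigma)=\chi(w_\iota)$, then $S_\sigma$ and $S_\iota$ are incompatible.

At stage $\iota$, use $\mathfrak h=\lambda$ to thin $T_\iota$ to a tree $T'$ none of whose infinite successor sets is split by any $r^j_{w_\sigma}$ with $\sigma<\iota$ and $j<\omega$. Apply Lemma 2.1(c) to these successor sets and to a bound for the $w_\sigma$, obtaining $\xi$.

Suppose that $\sigma<\iota$, $\chi(w_\sigma)=\xi+1$, and $S_\sigma$ is compatible with $T'$. A common extension has infinitely many splitting nodes $\eta$. For each of them $\mathrm{succ}_{T'}(\eta)$ has infinite intersection with $r^{e(\eta)}_{w_\sigma}$, and hence is almost contained in it. This contradicts the choice of $\xi$, because the members of $\mathcal S$ are finite.

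By Lemma 2.1(b), there is $w_\iota$ of colour $\xi+1$ such that $r^{e(\eta)}_{w_\iota}\subseteq^*\mathrm{succ}_{T'}(\eta)$ for all splitting nodes $\eta$ of $T'$. Thin $T'$ to a tree $S_\iota$ satisfying (1). By the preceding paragraph, (2) holds as well.

By (2), there is a name $\dot f$ for a function from $\kappa$ to $\lambda$ such that $S_\iota$ forces $\dot f(\chi(w_\iota))=\beta_\iota$ for every $\iota$. By density, $\dot f$ is forced to be onto. ∎

**Theorem 3.2.** *Let $\mathcal S$ be the family of all proper subsets of $\omega$. Then $\lambda$ remains a regular cardinal after forcing with $\mathbb L$ over $W$.*

Proof: Below any condition, $\mathbb L$ is isomorphic to $\mathbb L$. So it suffices to show that for each $\theta<\lambda$ and each $\mathbb L$-name $\dot f\in W$ for a function from $\theta$ to $\lambda$, some condition forces $\dot f$ to be bounded.

For $x\in([\omega]^\omega)^\Omega$ and $s\in\Omega$, let $T(x,s)$ be the Laver tree with stem $s$ in which each node $\eta\supseteq s$ has successor set $x_\eta$. For $i<\theta$, let $D_i$ be the set of those $x$ for which there is a countable $X\subseteq\lambda$ such that
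$$T(x,s)\Vdash\dot f(i)\in X\quad\text{for all }s\in\Omega.$$

Every $x$ can be shrunk coordinatewise to a member of $D_i$. Indeed, by Laver's fusion argument [La], every Laver tree has an extension with the same stem that forces a given ordinal name into a countable set. Apply this to $T(x,s)$ for each $s\in\Omega$ in turn, shrinking $x$ at the nodes $\eta\supseteq s$ of the resulting tree. Each coordinate $\eta$ is changed only finitely often, so the limit exists and lies in $D_i$.

Let $p_0\in R$ force that we have $P$-names for these objects. We define rules for Lemma 2.5 with $L=\Omega$. Let $p\le p_0$ have length $\alpha$, and let $\langle U_\eta:\eta\in\Omega\rangle$ be good for $p$. The $i$th rule has three steps.

First append an unmarked coordinate $\alpha$ whose ultrafilters are indexed by $\Omega\times2$, using $U_\eta$ for both $(\eta,0)$ and $(\eta,1)$. Write $z_{\eta,\varepsilon}$ for the part of $r_\alpha$ with index $(\eta,\varepsilon)$.

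Next, as in Lemma 2.6, extend to a condition $q_0$ that provides a $P_{\alpha^{q_0}}$-name for some $x\in D_i$ with $x_\eta\subseteq z_{\eta,0}$ for all $\eta$.

Finally append one more unmarked coordinate, using Lemmas 1.11 and 1.12, and call the result $q$. By Lemma 1.2(b), in $N^q$ there is a set $Z\subseteq\Omega$ that splits every infinite subset of $\Omega$ in $N^{q_0}$. Put
$$d_\eta=\begin{cases}\{k\in x_\eta:\eta^\frown k\notin Z\}&\text{if }\eta\notin Z,\\ \{k\in z_{\eta,1}:\eta^\frown k\notin Z\}&\text{if }\eta\in Z.\end{cases}$$
These sets are infinite by the choice of $Z$, so (C1) holds.

To check (C2), let $U'_\eta\ni d_\eta$ be ultrafilters, and let $w\in[\alpha,\alpha^q)$ be marked. Then $\alpha<w<\alpha^{q_0}$. As in Lemma 2.6, each $U'_\eta$ uses $(w,j)$ for at most one $j$.

Suppose that for every $j<\omega$ some $U'_{\eta_j}$ uses $(w,j)$, as witnessed by $f_j\in\mathcal F_{\eta_j}$. The $\eta_j$ are then distinct. Let $\varepsilon_j=1$ if $\eta_j\in Z$, and $\varepsilon_j=0$ otherwise. We have $z_{\eta_j,\varepsilon_j}\in U'_{\eta_j}$, and $f_j$ is finite-to-one on this set. So $f_j[z_{\eta_j,\varepsilon_j}]$ has infinite intersection with $r^j_w$. It belongs to $V_w$, so Lemma 1.2(a) gives
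$$r^j_w\subseteq^*f_j[z_{\eta_j,\varepsilon_j}].$$

By Lemma 1.2(d), applied over $N^p$, there is only one pair $(\eta,\varepsilon)$ such that $r^j_w\subseteq^*f[z_{\eta,\varepsilon}]$ for some $f\in\mathcal F_\eta$. This describes the sequence $\langle(\eta_j,\varepsilon_j):j<\omega\rangle$ inside $N^{q_0}$. One of the sets $\{\eta_j:\varepsilon_j=0\}$ and $\{\eta_j:\varepsilon_j=1\}$ is infinite. The first is disjoint from $Z$ and the second is contained in $Z$, which contradicts the choice of $Z$. Thus (C2) holds.

By Lemma 2.5 and density, $W$ contains some $y\in([\omega]^\omega)^\Omega$ and, for each $i<\theta$, objects $x^i\in D_i$, $Z_i$ and $d_{i,\eta}$ as above, such that $y_\eta\subseteq^*d_{i,\eta}$ for all $\eta$. Let $X_i$ witness $x^i\in D_i$. We show that $T(y,\emptyset)$ forces $\dot f(i)\in X_i$.

Let $S\le T(y,\emptyset)$ have stem $t$. Choose $k\in\mathrm{succ}_S(t)\cap d_{i,t}$ and put $s=t^\frown k$. Restrict $S$ to the nodes comparable with $s$, and at each node $\eta\supseteq s$ keep only the successors in $d_{i,\eta}$. Only finitely many successors are lost at each node, so we get a Laver tree $S'\le S$ with stem $s$.

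By the definition of $d_{i,\eta}$, no node of $S'$ from $s$ on belongs to $Z_i$. Hence $d_{i,\eta}\subseteq x^i_\eta$ at all these nodes, and $S'\le T(x^i,s)$. So $S'$ forces $\dot f(i)\in X_i$.

Therefore $T(y,\emptyset)$ forces the range of $\dot f$ into $\bigcup_{i<\theta}X_i$, which is bounded in $\lambda$. ∎

Theorems 3.1 and 3.2 give parts (a) and (b) of the Theorem. In both models $\mathfrak h(\omega)=\kappa<\lambda=\mathfrak c$, so we obtain the following.

**Corollary 3.3.** *If ZFC is consistent, then ZFC together with $\mathfrak h(\omega)<\mathfrak c$ does not decide whether Laver forcing collapses the continuum to $\mathfrak h(\omega)$.*

## References

[BaDo] J. E. Baumgartner and P. Dordal, Adjoining dominating functions, J. Symb. Logic 50 (1985), 94–101.

[BaPeSi] B. Balcar, J. Pelant and P. Simon, The space of ultrafilters on $N$ covered by nowhere dense sets, Fund. Math. 110 (1980), 11–24.

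[BlSh] A. Blass and S. Shelah, Ultrafilters with small generating sets, Israel J. Math. 65 (1989), 259–271.

[Br1] J. Brendle, Distributivity numbers of $\mathcal P(\omega)/\mathrm{fin}$ and its friends, RIMS Kôkyûroku 1471.

[Br2] J. Brendle, Van Douwen's diagram for dense sets of rationals, Ann. Pure Appl. Logic 143 (2006), 54–69.

[BrFi] J. Brendle and V. Fischer, Mad families, splitting families and large continuum, J. Symb. Logic 76 (2011), 198–208.

[BrGa] J. Brendle and L. M. García Ávila, Forcing-theoretic aspects of Hindman's Theorem, J. Math. Soc. Japan 69 (2017), 1247–1280.

[CuFoMa] J. Cummings, M. Foreman and M. Magidor, Squares, scales and stationary reflection, J. Math. Logic 1 (2001), 35–98.

[DoSh1] A. Dow and S. Shelah, On the cofinality of the splitting number, arXiv:1801.02517.

[DoSh2] A. Dow and S. Shelah, On the bounding, splitting, and distributivity numbers, Comment. Math. Univ. Carolin. 64 (2023), 331–351.

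[GoKeMeSh] M. Goldstern, J. Kellner, D. A. Mejía and S. Shelah, Controlling cardinal characteristics without adding reals, arXiv:2006.09826.

[GoReShSp] M. Goldstern, M. Repický, S. Shelah and O. Spinas, On tree ideals, Proc. AMS 123 (1995), 1573–1581.

[La] R. Laver, On the consistency of Borel's conjecture, Acta Math. 137 (1976), 151–169.

[ShSp1] S. Shelah and O. Spinas, The distributivity numbers of $\mathcal P(\omega)/\mathrm{fin}$ and its square, Trans. AMS 352 (2000), 2023–2047.

[ShSp2] S. Shelah and O. Spinas, The distributivity numbers of finite products of $\mathcal P(\omega)/\mathrm{fin}$, Fund. Math. 158 (1998), 81–93.
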